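\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\at}{at}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Fil}{\mathsf{F}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ik}{\boldsymbol{i}_\kappa}
\newcommand{\lk}{\mathfrak{l}_\kappa}
\newcommand{\deltabar}{\bar{\partial}}
\newcommand{\Art}{\mathbf{Art}_{\C}}
\newcommand{\contr}{\mathbin{\lrcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
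\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Stable extensions of Higgs bundles]{Stable extensions of Higgs bundles along infinitesimal deformations of the manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to stabilisation, the infinitesimal deformations of a projective manifold along which a given Higgs bundle or Hitchin pair extends. They are exactly those along which the Chern character of the spectral sheaf, with supports in the spectral cover, extends as a horizontal Hodge class. Every such extension of the Chern character is realised. The result holds over every Artinian base, with no stability or semiregularity assumption. Stabilising means adding a complex of class zero and making a split extension of the base. We show that both operations are needed, and that the added complex must be allowed to depend on the order of the deformation.
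\end{abstract}

\subjclass{14D15, 14D20, 14C30, 16E40}
\keywords{Higgs bundles, Hitchin pairs, curved dg algebras, cyclic homology}

\maketitle

\section*{Introduction}

Higgs bundles were introduced by Hitchin on curves and by Simpson in higher dimension. They are pairs $(E,\theta)$ made of a vector bundle on a complex manifold $X$ and a section $\theta$ of $\cEnd(E)\otimes\Omega^1_X$ with $\theta\wedge\theta=0$. When an arbitrary vector bundle $L$ takes the place of $\Omega^1_X$, one speaks of Hitchin pairs. The Hitchin map sends $(E,\theta)$ to the sections $\tr(\theta^k)\in H^0(X,S^kL)$.

\smallskip

Building on work of Biswas and Ramanan, Martinengo \cite{Mar} found a differential graded Lie algebra (dgla) governing the deformations of $(X,E,\theta)$. It computes the hypercohomology of
\[ \mathcal K:\qquad \mathcal D^1(E)\to \cEnd(E)\otimes\Omega^1_X\to \cEnd(E)\otimes\Omega^2_X\to\cdots, \]
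where $\mathcal D^1(E)$ is the sheaf of first order operators with scalar symbol. Thus $\HH^1(\mathcal K)$ is the tangent space and $\HH^2(\mathcal K)$ contains the obstructions. If a deformation $X_A$ of $X$ over an Artinian ring is given, extending $(E,\theta)$ to $X_A$ meets a sequence of obstructions, each depending on the choices already made. Two necessary conditions involve no choice: the sections $\tr(\theta^k)$ must extend, and $\ch(E)$ must remain a Hodge class.

Our aim is a condition of this second kind that is also sufficient, once the problem is posed stably. Let $Y$ be the total space of $\Omega^1_X$ or of $L$, let $F$ be the sheaf on $Y$ defined by $(E,\theta)$, and let $Z$ be its support. We say that $(E,\theta)$ \emph{extends stably} to $X_A$ if $F\oplus G\oplus G[-1]$ extends for some complex $G$ supported on $Z$, after a base change $A\to A'$ that has an $A$-linear retraction. The main result (Theorem \ref{thm.main}) is that this happens if and only if the classes
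\[ \ch_p(F)\in \HH^{2p}_Z(Y,\Omega_Y^{\geq p}) \]
extend to classes in $\HH^{2p}_Z(Y_A,\Omega^{\geq p}_{Y_A/A})$ that are horizontal in de Rham cohomology. Moreover, the extended classes can be prescribed.

\smallskip

We then make the criterion explicit in two cases. For nilpotent $\theta$ it says that $\ch(E)$ remains Hodge (Corollary \ref{cor.nilp}). For a line bundle $L$ on a curve it says that the value of the Hitchin map extends (Proposition \ref{prop.hitchin}). In general it is stronger than these two conditions together. If $X_A$ is projective, and $\theta$ is nilpotent or $L$ has rank one, the added complex can be replaced by a genuine Hitchin pair (Proposition \ref{prop.effective}).

One would like to dispense with $G$ or with $A'$, or to use a single $G$ to all orders along a formal family. All three statements are false (Section \ref{sec.sharp}). In particular, the theorem is infinitesimal and does not prove the variational Hodge conjecture.

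\medskip

Section \ref{sec.curved} recalls curved dg algebras and their cyclic complexes, and Section \ref{sec.chern} studies Chern characters with supports on a deformed variety. Section \ref{sec.statement} states the main theorem and compares it with earlier work. It is proved in Section \ref{sec.proof}: the Hodge condition gives a trace on a free dg algebra, and this trace is realised by finite matrices. Section \ref{sec.hitchin} concerns the Hitchin map, Section \ref{sec.pairs} the passage from complexes to Hitchin pairs, and the last section contains the counterexamples.

\section{Deformation theory via curved dg algebras}\label{sec.curved}

We begin with the algebraic language used in the proof. We write $\Art$ for the category of local Artinian $\C$-algebras with residue field $\C$. Brackets are graded commutators, tensor products follow the Koszul sign rule, and $\str$ is the supertrace.

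\begin{definition}
A morphism $A\to A'$ in $\Art$ is a \emph{split extension} if there is an $A$-linear map $\psi:A'\to A$ with $\psi(1)=1$ and $\psi(\m_{A'})\subset\m_A$.
\end{definition}

\begin{definition}
A \emph{curved dg algebra} over $A\in\Art$ consists of a graded associative $\C$-algebra $N$, possibly without unit, an $A$-linear derivation $D$ of degree one of $N\otimes A$, and an element $h\in N^2\otimes\m_A$, such that $D^2=[h,-]$ and $Dh=0$. Its \emph{Maurer--Cartan equation} is $h+Dx+x^2=0$.
\end{definition}

\begin{example}
The dgla of $(X,E,\theta)$ in \cite{Mar} is an extension of the Kodaira--Spencer dgla $\KS_X$ by $N=A_X^{0,*}(\cEnd(E)\otimes\Omega_X^*)$. Let $\tilde\kappa$ be any lift of a Maurer--Cartan element $\kappa$ of $\KS_X$. Then $D=d+[\tilde\kappa,-]$ and $h=d\tilde\kappa+\frac12[\tilde\kappa,\tilde\kappa]$ make $N$ a curved dg algebra. Its Maurer--Cartan elements give the extensions of $(E,\theta)$ along $\kappa$.
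\end{example}

Choose a homogeneous basis $(a_\alpha)$ of $N$ and letters $t_\alpha$ of degree $1-|a_\alpha|$. Let $R$ be the graded algebra whose homogeneous elements are the formal, possibly infinite, $A$-linear combinations of words in the $t_\alpha$ of a given degree. Let $\n\subset R$ be the ideal of elements with constant term in $\m_A$. Put $x=\sum t_\alpha\otimes a_\alpha$, and define a derivation $Q$ of $R$ of degree one by
\begin{equation}\label{eq.Q}
Qx=-(h+Dx+x^2).
\end{equation}
A given word occurs in $Q(w)$ for only finitely many words $w$, so $Q$ is defined on infinite sums. The Bianchi identity gives $Q^2=0$, and $Q(R)\subset\n$ because $h$ has coefficients in $\m_A$.

\begin{definition}
A \emph{trace} of degree $j$ is an $A$-linear map $c:R^{-j}\to A$ that depends on finitely many coefficients and kills commutators. We extend it by zero to the other degrees. It is \emph{closed} if $cQ=0$. The traces with $c(1)=0$ form a complex $C^*(N)$, with differential $c\mapsto cQ$.
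\end{definition}

The constant term is a trace $\epsilon$ with $\epsilon(1)=1$. The cocycle
\[ \hat h=-\epsilon Q\in \m_A\,C^1(N) \]
sends each $t_\alpha$ to the corresponding coordinate of $h$, and all other words to zero.

\begin{remark}
For $A=\C$, the complex $C^*(N)$ consists of the cyclically invariant tensors in the bar construction. It is therefore Connes' cyclic complex, with $C^j=C^\lambda_{-1-j}$ \cite{Qui}, and it preserves quasi-isomorphisms. For general $A$, filtering by powers of $\m_A$ gives sums of copies of this uncurved complex. The curvature as a cyclic cycle is also considered in \cite{GST}.
\end{remark}

\section{Infinitesimal deformations of Chern characters}\label{sec.chern}

Here $Y$ is a smooth complex variety with the Zariski topology, $Z\subset Y$ is closed, and $U=Y\setminus Z$. We write $D^b_Z(Y)$ for the bounded derived category of coherent complexes that are exact on $U$.

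We need an algebraic substitute for the Dolbeault resolution. Let $\G$ be the Thom--Whitney totalisation of the cosimplicial Godement resolution \cite{Nav}. It is an exact functor that resolves sheaves of $\C$-vector spaces by flasque sheaves, compatibly with products and their symmetry. Set $\A^{p,q}=\G^q(\Omega^p_Y)$. Then $\A=\bigoplus\A^{p,q}$ is a sheaf of commutative dg algebras with $d=\partial+\deltabar$, where $\deltabar$ is the differential of $\G$. It is filtered by $\Fil^p=\A^{\geq p,*}$, and its sections $\Gamma_Z$ with supports in $Z$ compute local cohomology.

Every deformation $Y_A$ of $Y$ comes from a Maurer--Cartan element $\kappa\in\Gamma(Y,\G^1(T_Y))\otimes\m_A$ \cite{Hin}. Let $\ik$ and $\lk$ be the contraction and the Lie derivative. The Cartan formulas give
\[ d_A:=d+\lk=e^{-\ik}\,d\,e^{\ik}, \]
as in \cite{FM} and \cite[Section 2]{Mar}. Since $\kappa$ is locally gauge trivial, $(\A\otimes A,d_A,\Fil)$ is a filtered resolution of $\Omega^*_{Y_A/A}$. The isomorphism
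\begin{equation}\label{eq.GM}
e^{-\ik}:(\A\otimes A,d)\longrightarrow(\A\otimes A,d_A)
\end{equation}
is the Gauss--Manin trivialisation. A class in $\HH_Z^*(Y_A,\Omega^*_{Y_A/A})$ is \emph{horizontal} if it comes through (\ref{eq.GM}) from $\HH^*_Z(Y,\Omega_Y^*)\otimes 1$.

Let $(P,d_P)$ be a bounded complex of vector bundles, exact on $U$. An \emph{extension} of $P$ to $Y_A$ is a perfect complex on $Y_A$ whose derived restriction to $Y$ is $P$.

\begin{definition}
A \emph{superconnection} on $P$ over $A$ is an $A$-linear operator $\nabla$ of degree one on $\A\otimes_{\Oh_Y}P\otimes A$ that satisfies the Leibniz rule for $d_A$ and is congruent to $\deltabar+d_P$ modulo $\Fil^1$ and $\m_A$. It is \emph{admissible} if its curvature $\nabla^2$ lies in $\Fil^1$ and is supported on $Z$.
\end{definition}

\begin{lemma}\label{lem.super}
An admissible superconnection, taken modulo $\Fil^1$, makes $\A^{0,*}\otimes P\otimes A$ an extension of $P$ to $Y_A$. Every extension arises in this way.
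\end{lemma}

\begin{proof}
We obtain a complex of $A$-flat $\Oh_{Y_A}$-modules whose reduction resolves $P$. It has bounded coherent cohomology and perfect derived restriction, so it is perfect.

Conversely, represent an extension by a bounded complex $M$ of flat $\Oh_{Y_A}$-modules. Put $\tilde\Oh=(\A^{0,*}\otimes A,\deltabar+\lk)$ and $\tilde M=\G(\tilde\Oh\otimes_{\Oh_{Y_A}}M)$. This is a dg $\tilde\Oh$-module with flasque $A$-flat terms, quasi-isomorphic to $M$.

Superconnections on $P$ exist. Over $\C$, connections with values in $\A^{1,0}$ form a torsor under a flasque sheaf; over $A$, conjugate by $e^{\ik}$. Choose one, and choose a graded $\tilde\Oh$-linear map $\phi:\tilde P=\tilde\Oh\otimes_{\Oh_Y}P\to\tilde M$ lifting a quasi-isomorphism. Suppose that the operator on the cone of $\phi$ has square zero modulo $\m_A^k$. Modulo $\m_A^{k+1}$ its square is a cocycle in $\Hom^*(\tilde P,\operatorname{Cone}\phi)\otimes_A\m_A^k/\m_A^{k+1}$, which is acyclic. Subtracting a primitive changes only $\nabla$ and $\phi$. By induction we get $\nabla^2\in\Fil^1$, with $\phi$ a quasi-isomorphism.

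Finally, suppose that $\nabla^2|_U\in\Fil^k$ with $k\geq1$. Its leading term is a cocycle in the acyclic complex $\Gamma(U,\A^{k,*}\otimes\cEnd P)\otimes A$. Extend a primitive to $Y$ by flasqueness and subtract it from $\nabla$. After at most $\dim Y$ steps, $\nabla^2|_U=0$.
\end{proof}

For admissible $\nabla$ and $p\geq1$ we set
\[ \ch_p=\Big[\frac1{p!}\str(\nabla^{2p})\Big]\in\HH^{2p}_Z(Y_A,\Omega^{\geq p}_{Y_A/A}). \]
Up to normalisation, this is the Chern--Weil description of the Chern character with supports; compare \cite{Ive,Qui2}. The rank will play no role.

\begin{lemma}\label{lem.ch}
The class $\ch_p$ depends only on the extension and is additive in distinguished triangles. Its image in de Rham cohomology with supports is horizontal.
\end{lemma}

\begin{proof}
Let $\nabla_0,\nabla_1$ be admissible and congruent modulo $\Fil^1$. Over $\C[s,ds]$ consider $(1-s)\nabla_0+s\nabla_1+ds\,\partial_s$. The last step of the previous proof makes it flat on $U$, by corrections in $\Fil^1$ that vanish at $s=0,1$. Integrating its $p$-th Chern form over $[0,1]$ gives a primitive in $\Gamma_Z(\Fil^p)\otimes A$ for the difference of the two Chern forms.

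On a mapping cone we can carry out the construction with triangular operators, which gives additivity. An exact complex has a flat superconnection, which gives invariance under quasi-isomorphisms.

For the last claim, compare $e^{\ik}\nabla e^{-\ik}$ with the $A$-linear extension of the reduction of $\nabla$. Both satisfy the Leibniz rule for $d$ and are flat on $U$, and they agree modulo $\m_A$. The complex $\Gamma(U,\A\otimes\cEnd P)$ is acyclic for their common reduction. So the same interpolation applies, with the powers of $\m_A$ in place of $\Fil$.
\end{proof}

\begin{definition}
Let $F\in D^b_Z(Y)$. A \emph{Hodge extension} of $\ch(F)$ to $Y_A$ is a family of classes $\gamma_p\in\HH^{2p}_Z(Y_A,\Omega^{\geq p}_{Y_A/A})$, $p\geq1$, that restrict to $\ch_p(F)$ on $Y$ and have horizontal images in $\HH_Z^{2p}(Y_A,\Omega^*_{Y_A/A})$.
\end{definition}

If $Z=Y$ is projective, $\HH^{2p}(Y,\Omega_Y^{\geq p})$ injects into de Rham cohomology. A Hodge extension then exists exactly when the horizontal lift of every $\ch_p(F)$ lies in the $p$-th step of the Hodge filtration. We say that $\ch(F)$ \emph{remains Hodge}.

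\section{Stable extensions of Higgs bundles}\label{sec.statement}

We now state the main result; the proof is given in the next section.

Let $X$ be a projective manifold, $L$ a vector bundle, and $\pi:Y\to X$ its total space. A Hitchin pair $(E,\theta)$ is the same as a coherent sheaf $F$ on $Y$ such that $\pi_*F=E$ is a vector bundle. The support $Z$ of this \emph{spectral sheaf} is finite over $X$. Fix a deformation $(X_A,L_A)$ of $(X,L)$, and let $Y_A$ be the total space of $L_A$. For Higgs bundles we take $L_A=\Omega^1_{X_A/A}$. Extending $(E,\theta)$ to $X_A$ amounts to extending $F$ to $Y_A$. By GAGA, the analytic and algebraic versions of this problem agree.

\begin{definition}
A \emph{stable extension} of $F$ to $Y_A$, or of $(E,\theta)$ to $X_A$, consists of a split extension $A\to A'$, a complex $G\in D^b_Z(Y)$, and an extension of $F\oplus G\oplus G[-1]$ to $Y_{A'}=Y_A\otimes_AA'$.
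\end{definition}

\begin{theorem}\label{thm.main}
Let $(E,\theta)$ be a Higgs bundle, or a Hitchin pair, on a projective manifold $X$, and let $A\in\Art$. Then $(E,\theta)$ has a stable extension to $X_A$ if and only if $\ch(F)$ has a Hodge extension to $Y_A$. Moreover, for every Hodge extension $\gamma$ there is a stable extension whose Chern character is the pullback of $\gamma$ to $Y_{A'}$.

The same holds for every smooth complex variety $Y$, closed subset $Z$, complex $F\in D_Z^b(Y)$ and deformation $Y_A$.
\end{theorem}

The field $\theta$ is \emph{nilpotent} if $Z$ is the zero section. This includes systems of Hodge bundles, and vector bundles with $\theta=0$.

\begin{corollary}\label{cor.nilp}
If $\theta$ is nilpotent, $(E,\theta)$ extends stably to $X_A$ if and only if $\ch(E)$ remains Hodge along $X_A$.
\end{corollary}

\begin{proof}
Direct image by $\pi$ takes perfect complexes supported on $Z$ to perfect complexes, and commutes with base change. So a stable extension of $F$ gives one of $E$, and the theorem for $Y=X$ shows that $\ch(E)$ remains Hodge. Conversely, if it does, $E$ extends stably, and so does its direct image $i_*E$ by the zero section. Filtering $F$ by powers of the ideal of $Z$ gives $\ch(F)=\ch(i_*E)$. Thus $\ch(F)$ has a Hodge extension.
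\end{proof}

The necessity of Hodge conditions is classical; the content of Theorem \ref{thm.main} is their sufficiency. Earlier sufficient criteria need no stabilisation, but assume more. The semiregularity theorem of Bloch \cite{Blo} and Buchweitz--Flenner \cite{BF}, proved over general bases by Pridham \cite{Pri} and extended to noncommutative varieties by Perry \cite{Per}, requires the semiregularity map to be injective. Ono \cite{Ono} splits the Kuranishi space of $(X,E,\theta)$ as a product when $(E,\theta)$ is polystable with vanishing Chern classes. For fixed $X$, linear maps annihilating obstructions are given in \cite{Mar,Dal,BLM}.

The closest results are those of Green--Griffiths \cite{GG}, Bloch--Esnault--Kerz \cite{BEK} and Morrow \cite{Mor} on lifting cycle and $K$-theory classes. For a smooth projective family over $k[[t]]$, it is shown in \cite[Theorem 1.2 and Remark 1.3]{BEK} that a rational $K$-class which remains Hodge lifts to all orders if $k$ is algebraic over $\mathbb Q$. For general $k$, assuming Chow--K\"unneth projectors, some class with the same Chern character lifts. Over $\C$ the given class can fail to lift (Proposition \ref{prop.sharp}). Theorem \ref{thm.main} shows that a split extension of the base always removes this failure.

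\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

We first show that closed traces come from matrices. Comparing cyclic homology with invariants of large matrices is the idea of Loday--Quillen and Tsygan \cite[Chapters 9 and 10]{Lod}. Here the letters $t_\alpha$ have arbitrary degrees, while $A'$ must be an ordinary ring. We therefore use graded matrices, together with an extra differential.

Let $(R,Q)$ be as in Section \ref{sec.curved}. Let $c$ be a closed trace of degree zero with $c(1)=1$ and $c(\n)\subset\m_A$. Adjoin to $R$ a letter $z$ of degree one, with relations
\[ z^2=0,\qquad [z,r]=Qr\quad(r\in R). \]
Since $Q$ is a differential, the resulting algebra is $B=R\oplus Rz$.

For a word $w$ of degree zero in the $t_\alpha$, let $\mu(w)\geq0$ be the largest degree of an initial segment of $w$. Fix $m\geq1$ with $\mu(w)\leq m$ whenever $c(w)\neq0$. Given $n\geq1$, put
\[ n_0=n+1,\qquad n_i=2n\quad(0<i<m),\qquad n_m=n, \]
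and $n_i=0$ otherwise. Note that $\sum(-1)^in_i=1$.

\begin{lemma}\label{lem.tau}
There are $A$-linear maps $\tau_i:B^0\to A$, vanishing for $i\notin[0,m]$, such that:
\begin{enumerate}
\item $\tau_i(1)=n_i$, and $\sum(-1)^i\tau_i=c$ on $R^0$;
\item $\tau_i(uv)=\tau_{i-|u|}(vu)$ whenever $|u|+|v|=0$;
\item $\tau_i(w)\in\m_A$ for every nonempty word $w$ in $z$ and the $t_\alpha$;
\item only finitely many such words have $\tau_i(w)\neq0$, and their length is at most a number $\ell$ independent of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $c_i:R^0\to A$ by $c_i(1)=n_i$ and, on nonempty words, by $c_i(w)=(-1)^ic(w)$ if $i=\mu(w)$ and $c_i(w)=0$ otherwise. Then $\sum(-1)^ic_i=c$. For words with $|u|+|v|=0$ we have $\mu(vu)=\mu(uv)-|u|$ and $c(vu)=(-1)^{|u|}c(uv)$. Hence the $c_i$ satisfy (2) on $R$. Set
\[ s_i(r)=\sum_{j\leq i}(-1)^{i-j}c_j(Qr)\quad(r\in R^{-1}),\qquad \tau_i(r+r'z)=c_i(r)+s_i(r'). \]
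We have $s_i=0$ for $i<0$, and $s_i=(-1)^icQ=0$ for $i\geq m$. This gives the vanishing range and (1).

It is enough to check (2) for $u\in R$ and for $u=z$, since rotations can be composed. Three cases remain. Let $u\in R^p$ and $v=rz$, so that $|r|=-p-1$. The Leibniz rule and (2) for the $c_j$ give
\[ c_j(Q(ur))=(-1)^pc_{j-p}(Q(ru))+c_{j-p}(r\,Qu)+c_{j-p-1}(r\,Qu). \]
In the alternating sum over $j\leq i$ the last two terms telescope, so
\[ \tau_i(urz)=(-1)^ps_{i-p}(ru)+c_{i-p}(r\,Qu)=\tau_{i-p}(rzu). \]
If $u=z$ and $v=r\in R^{-1}$, then
\[ \tau_i(zr)=c_i(Qr)-s_i(r)=s_{i-1}(r)=\tau_{i-1}(rz). \]
If $u=z$ and $v=rz$, then $\tau_i(zrz)=s_i(Qr)=0=\tau_{i-1}(rz^2)$.

A nonempty word lies in $\n\oplus Rz$. Since $c_i(\n)\subset\m_A$ and $Q(R)\subset\n$, we get (3). Next, $Q(\n^k)\subset\n^k$, so a word containing $k$ letters $t_\alpha$ lies in $\n^k\oplus\n^kz$. The $c_i$, and hence the $s_i$, vanish on $\n^k$ for some $k$ independent of $n$. Words containing $z^2$ vanish as well, and this bounds the length. For a fixed length and fixed positions of $z$, the value $\tau_i(w)$ is computed by finitely many products and applications of $Q$, followed by the $c_j$. Each word occurs in $Q(w')$ for finitely many $w'$ only, and (4) follows.
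\end{proof}

\begin{proposition}\label{prop.matrices}
There are a finite dimensional graded space $V=\C\oplus W\oplus W[-1]$ with $W$ in degrees $\geq0$, a split extension $A\to A'$, and a morphism of graded $A$-algebras
\[ \rho:B\to\End(V)\otimes A', \]
such that $\str\rho(r)=c(r)$ for all $r\in R$. The matrices $\rho(z)$ and $\rho(t_\alpha)$ have entries in $\m_{A'}$, and all but finitely many are zero.
\end{proposition}

\begin{proof}
Let $\m_A^\nu=0$, and take $n\geq\ell\nu$ in Lemma \ref{lem.tau}. Let $V$ have dimension $n_i$ in degree $i$; it has the required form. Write $e_i$ for the projection on $V^i$, and $\Lambda=\prod GL(V^i)$.

To $z$, and to each of the finitely many letters occurring in the words of (4), assign a generic endomorphism of $V$ of the same degree. Assign zero to the other letters, and call this assignment $\rho$. Let $S$ be the polynomial $A$-algebra on the entries of these matrices, and $S_+$ the ideal they generate.

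We use the fundamental theorems of invariant theory for quivers \cite{LP,Pro}, in the following form.
\begin{itemize}
\item[-] The algebra $S^\Lambda$ is generated by the functions $\tr(e_i\rho(w))$, for nonempty words $w$ of degree zero whose action on $V^i$ stays in degrees $0,\dots,m$. The pairs $(i,uv)$ and $(i-|u|,vu)$ give the same generator.
\item[-] These generators have no further relation in degrees $\leq n$.
\item[-] The $S^\Lambda$-module $(\End(V)\otimes S)^\Lambda$ is spanned by the elements $e_i\rho(w)$, with $w$ any word.
\end{itemize}
We claim that $\tr(e_i\rho(w))\mapsto\tau_i(w)$ defines an $A$-algebra map $\varphi:S^\Lambda\to A$. The assignment respects rotations by (2). A monomial of degree $>n$ in the generators has either a factor of length $>\ell$ or more than $\nu$ factors, so it is sent to zero by (4) or (3). Hence all relations are respected. The formula $\varphi(\tr(e_i\rho(w)))=\tau_i(w)$ then holds for every word of degree zero. For the empty word this is (1). If $w$ leaves the range $[0,m]$ or contains a discarded letter, both sides vanish.

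Let $\psi:S\to A$ be the Reynolds operator followed by $\varphi$. It is $A$-linear, $\psi(1)=1$, and $\psi(S_+)\subset\m_A$. Let $I\subset S$ be the ideal generated by
\begin{itemize}
\item[-] $S_+^{n+1}$;
\item[-] the elements $f-\varphi(f)$, for $f\in S^\Lambda$;
\item[-] the entries of $\rho(g)$, where $g$ is $z^2$ or $[z,t_\alpha]-Qt_\alpha$ for some $\alpha$.
\end{itemize}
Then $\psi(I)=0$. For the first two families, this is because the Reynolds operator preserves degrees and is $S^\Lambda$-linear. A multiple of an entry of $\rho(g)$ has the form $\tr(\Psi\rho(g))$ with $\Psi\in\End(V)\otimes S$. Averaging makes $\Psi$ invariant, and so gives an $S^\Lambda$-linear combination of the elements $\tr(e_i\rho(wg))$. These vanish unless $wg$ has degree zero. In that case $\varphi$ sends them to $\tau_i(wg)$, which is zero because $g=0$ in $B$.

Thus $A'=S/I$ is a nonzero local Artinian algebra, and $\psi$ makes it a split extension of $A$. By construction $\rho$ is defined on $B$ over $A'$. In $A'$ we have $\str\rho(r)=\sum(-1)^i\tau_i(r)=c(r)$.
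\end{proof}

It remains to produce a closed trace from a Hodge extension. We use Chern--Simons forms, following Quillen \cite{Qui} and Bandiera--Lepri--Manetti \cite{BLM}.

Let $P$ be as in Section \ref{sec.chern}, and let $\nabla$ be an admissible superconnection on $P$ over $\C$. Then $\nabla_A=e^{-\ik}\nabla e^{\ik}$ is a superconnection over $A$. Its curvature $\Theta=e^{-\ik}(\nabla^2)$ is supported on $Z$, but need not lie in $\Fil^1$. The form
\[ \omega_p=\frac1{p!}\str(\Theta^p) \]
represents the horizontal lift of $\ch_p(P)$. Put
\[ N=\Gamma_Z(\A^{0,*}\otimes\cEnd P). \]
The components $D$ of $[\nabla_A,-]$ and $h$ of $\Theta$ modulo $\Fil^1$ make $N$ a curved dg algebra over $A$. Let $R,Q,x$ be attached to it.

Consider formal sums of words with coefficients in $\Gamma(Y,\A\otimes\cEnd P)\otimes A$. They carry the derivation $\tilde\nabla=Q+[\nabla_A,-]$, whose square is $[\Theta,-]$. Set
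\[ \Theta_s=\Theta+s\tilde\nabla x+s^2x^2. \]
Equation (\ref{eq.Q}) says precisely that $\Theta_1\in\Fil^1$. For a trace $c$ of degree $j$, define
\[ \Phi_p(c)=\frac1{(p-1)!}\,(c\otimes\str)\int_0^1x\,\Theta_s^{p-1}\,ds\ \in\ \Gamma_Z(\A)^{2p-1+j}\otimes A. \]

\begin{lemma}
We have
\begin{equation}\label{eq.CS}
\frac1{p!}(c\otimes\str)(\Theta_1^p)=c(1)\,\omega_p+\Phi_p(cQ)+(-1)^jd_A\Phi_p(c).
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde\nabla_s=\tilde\nabla+s[x,-]$. Then $\tilde\nabla_s\Theta_s=0$ and $\partial_s\Theta_s=\tilde\nabla_sx$. Modulo commutators it follows that $\partial_s(\Theta_s^p)=p\,\tilde\nabla(x\Theta_s^{p-1})$. Integrate and apply $c\otimes\str$, which kills commutators.
\end{proof}

The left side of (\ref{eq.CS}) lies in $\Fil^p$. So, up to signs depending on the degree, the $\Phi_p$ give a morphism of complexes
\[ \Phi:C^*(N)\longrightarrow\prod_{p\geq1}\big(\Gamma_Z(\A/\Fil^p)\otimes A\big)[2p-1]. \]
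Taking $c=\epsilon$ in (\ref{eq.CS}), and noting that $\Phi_p(\epsilon)=0$, we also find
\begin{equation}\label{eq.curv}
\Phi_p(\hat h)\equiv\omega_p\pmod{\Fil^p}.
\end{equation}

An object \emph{generates} a triangulated category if no proper thick subcategory contains it. For a bounded complex of vector bundles $T$ and an open set $U'$, let $C(T,U')$ be the cyclic complex of $\Gamma(U',\A^{0,*}\otimes\cEnd T)$. We need the following facts.
\begin{itemize}
\item[(a)] The category $D^b_Z(Y)$ has a generator. A generator of $D^b(Y)$ restricts to a generator on every open set \cite[Theorem 6.8]{Rou}, \cite{TT}.
\item[(b)] If $T$ generates $D^b(U')$, then $C(T,U')\to C(T\oplus T',U')$ is a quasi-isomorphism for every $T'$ (Morita invariance, \cite{Kel1}).
\item[(c)] If $T$ generates $D^b(Y)$, then $U'\mapsto C(T,U')$ has the Mayer--Vietoris property. If a summand $P$ of $T$ generates $D^b_Z(Y)$, then $C(P,Y)$ is the homotopy fibre of $C(T,Y)\to C(T,U)$ (localisation, \cite{Kel1} and \cite[Section 5]{Kel2}).
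\item[(d)] For a polynomial algebra $O$, the map $f_0\otimes\dots\otimes f_k\mapsto f_0\,df_1\cdots df_k$ identifies $HC_k(O)$ with $\Omega_O^k/d\Omega_O^{k-1}$ in positive polynomial weight \cite[Section 3.2]{Lod}.
\end{itemize}

\begin{proposition}\label{prop.qis}
If $P$ generates $D^b_Z(Y)$, then $\Phi$ is a quasi-isomorphism, and so is its restriction to the subcomplexes with coefficients in $\m_A$.
\end{proposition}

\begin{proof}
Filtering by powers of $\m_A$, we may assume $A=\C$. Choose a generator $T=P\oplus\Oh_Y\oplus T'$ of $D^b(Y)$. Give it a direct sum superconnection that is $\nabla$ on $P$ and $d$ on $\Oh_Y$. The formula for $\Phi$ defines maps
\[ \Phi_{U'}:C(T,U')\to\prod_p\Gamma(U',\A/\Fil^p)[2p-1], \]
compatible with restriction and with $\Phi$. Since $P$ is exact on $U$, the map $C^*(N)\to C(P,Y)$ is a quasi-isomorphism. By (c) and the five lemma, it is enough to prove that $\Phi_Y$ and $\Phi_U$ are quasi-isomorphisms. By Mayer--Vietoris, it is enough to treat an affine $U'$, with coordinate ring $O$.

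By (b), we may restrict to the subalgebra $O$ acting on the summand $\Oh_Y$. There $\Theta_s=s\,dx+(s^2-s)x^2$, and we get a map
\[ C^*(O)\to\prod_p\Omega_O^{<p}[2p-1] \]
that is defined and natural for all commutative algebras $O$. Resolve the smooth algebra $O$ by a simplicial polynomial algebra. This resolves each term on the left, and each $\Omega^k_O$ by smoothness. So we may assume that $O$ is a polynomial algebra.

In weight zero, both sides have one generator for each $p$. The generator on the left is dual to the word of length $2p-1$, and $\Phi_p$ multiplies it by a nonzero multiple of $\int_0^1(s^2-s)^{p-1}ds\neq0$. In positive weight the de Rham complex is exact. The cohomology of the right side in the degree of $HC_k$ is then $\Omega^k_O/d\Omega_O^{k-1}$, from the factor $p=k+1$. On words of length $k+1$, the map $\Phi_{k+1}$ is given by $x(dx)^k/(k+1)!$. This is a nonzero multiple of the isomorphism (d).
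\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We prove the statement for general $Y$. Suppose that a stable extension exists. By Lemmas \ref{lem.super} and \ref{lem.ch}, its Chern character is a Hodge extension of $\ch(F\oplus G\oplus G[-1])=\ch(F)$ to $Y_{A'}$. The map $1\otimes\psi:\A\otimes A'\to\A\otimes A$ preserves $\Fil$. It commutes with the differentials, with $e^{\ik}$ and with reduction to $Y$. So it produces a Hodge extension to $Y_A$.

Conversely, let $\gamma$ be a Hodge extension. Take a generator $T$ of $D^b_Z(Y)$, and let $P$ represent $F\oplus T\oplus T[-1]$. Then $P$ is a generator and $\ch(P)=\ch(F)$.

Represent $\gamma_p$ by $g_p\in\Gamma_Z(\Fil^p)\otimes A$. After adding a coboundary of this complex, we may assume $g_p\equiv\omega_p$ modulo $\m_A$. By horizontality, $g_p-\omega_p$ is exact in $\Gamma_Z(\A)\otimes A$. By (\ref{eq.GM}), the part with coefficients in $\m_A$ is a direct summand of this complex. Hence
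\[ g_p=\omega_p+d_A\beta_p,\qquad \beta_p\in\Gamma_Z(\A)\otimes\m_A. \]
By (\ref{eq.curv}), $\Phi_p(\hat h)\equiv-d_A\beta_p$ modulo $\Fil^p$. Proposition \ref{prop.qis} therefore gives $b\in\m_AC^0(N)$ with $bQ=\hat h$. By (\ref{eq.CS}), $\Phi_p(b)-\beta_p$ is a cocycle modulo $\Fil^p$. Using the proposition again, we change $b$ by a cocycle so that $\Phi_p(b)-\beta_p$ is exact modulo $\Fil^p$ for all $p$. Then
\begin{equation}\label{eq.gamma}
\omega_p+d_A\Phi_p(b)\ \in\ g_p+d_A\big(\Gamma_Z(\Fil^p)\otimes A\big).
\end{equation}

The trace $c=\epsilon+b$ is closed, $c(1)=1$, and $c(\n)\subset\m_A$. Let $V,A',\rho$ be given by Proposition \ref{prop.matrices}. On $V\otimes P$ consider the superconnection over $A'$
\[ \nabla'=\nabla_A+\rho(z)+\rho(x). \]
From $\rho(z)^2=0$ and $[\rho(z),\rho(r)]=\rho(Qr)$ we get $\nabla'^2=\rho(\Theta_1)$. This lies in $\Fil^1$ and is supported on $Z$, so $\nabla'$ is admissible. By Lemma \ref{lem.super} it defines an extension to $Y_{A'}$ of
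\begin{equation}\label{eq.G}
V\otimes P\cong F\oplus G\oplus G[-1],\qquad G=T\oplus(W\otimes P).
\end{equation}
Finally, $\str\circ\rho=c$ on $R$, so (\ref{eq.CS}) gives
\[ \frac1{p!}\str(\nabla'^{2p})=\frac1{p!}(c\otimes\str)(\Theta_1^p)=\omega_p+d_A\Phi_p(b). \]
By (\ref{eq.gamma}), this form represents the pullback of $\gamma_p$.
\end{proof}

\section{The Hitchin map}\label{sec.hitchin}

We return to the setting of Section \ref{sec.statement} and compare the Hodge condition with the Hitchin map. Let $\lambda$ be the tautological section of $\pi^*L$. If $L$ is a line bundle, put $f=\det(\lambda-\theta)$. By Newton's identities, the coefficients of $f$ extend to $X_A$ if and only if the sections $\tr(\theta^k)$ do.

\begin{proposition}\label{prop.hitchin}
If $\ch(F)$ has a Hodge extension, every $\tr(\theta^k)$ extends to a section of $S^kL_A$. The converse holds when $X$ is a curve and $L$ is a line bundle. In that case, $(E,\theta)$ extends stably if and only if its image under the Hitchin map extends.
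\end{proposition}

\begin{proof}
By Theorem \ref{thm.main} there is a stable extension $M$ on $Y_{A'}$. Multiplication by $\lambda^k$ is a map of perfect complexes $\pi_*M\to\pi_*M\otimes S^kL_{A'}$. Its trace is a section of $S^kL_A\otimes_AA'$. It reduces to $\tr(\theta^k)$, since the contributions of $G$ and $G[-1]$ cancel. Now apply $\psi$.

For the converse, $Y$ is a surface. If $p\geq2$, then $\HH^{2p}_Z(Y,\m_A\Omega^{<p}_{Y_A/A})=0$, as it involves only sheaf cohomology in degrees $\geq3$. So $\omega_p+d_A\beta_p\in\Fil^p$ for some $\beta_p\in\Gamma_Z(\A)\otimes\m_A$, and this gives $\gamma_p$.

The sheaves $F$ and $\Oh_Y/(f)$ have the same length at the generic points of $Z$. Their classes therefore differ by a class supported on a finite set $\Sigma$. Since $\HH^2_\Sigma(Y,\Omega_Y^{\geq1})=0$, they have the same $\ch_1$. If $f_A$ is the extended polynomial, we can take $\gamma_1=\ch_1(\Oh_{Y_A}/(f_A))$.
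\end{proof}

\begin{example}
Let $X$ be an abelian surface, $M$ an ample line bundle, and $\alpha\neq0$ a holomorphic $1$-form. Take $E=M\oplus M^{-1}$ and $\theta=0\oplus\alpha$. Along every deformation of $X$, the sections $\tr(\theta^k)=\alpha^k$ extend and $\ch(E)=2+c_1(M)^2$ remains Hodge. But $Z$ is a disjoint union of two sections, so a stable extension splits into two parts, one of which is a stable extension of $(M,0)$. By Corollary \ref{cor.nilp}, this forces $c_1(M)$ to remain Hodge, which fails in a general direction.
\end{example}

\section{Stabilisation by Hitchin pairs}\label{sec.pairs}

For polarised deformations we can often avoid complexes altogether. Let $K_0(Z)$ denote the Grothendieck group of $D^b_Z(Y)$.

\begin{proposition}\label{prop.effective}
Assume that $X_A$ is projective over $A$, and that $\theta$ is nilpotent or $L$ is a line bundle. Then $\ch(F)$ has a Hodge extension if and only if there are Hitchin pairs $(E',\theta')$ and $(E'',\theta'')$, supported on $Z$ and with the same class in $K_0(Z)$, such that:
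\begin{itemize}
\item[-] $(E'',\theta'')$ extends to $X_A$;
\item[-] $(E\oplus E',\theta\oplus\theta')$ extends to $X_{A'}$ for some split extension $A\to A'$.
\end{itemize}
\end{proposition}

\begin{proof}
Given such pairs, apply $\psi$ to the Chern character of the second extension and subtract that of the first. The result is a Hodge extension of $\ch(F)$.

Conversely, let $\mathcal I\subset\Oh_{Y_A}$ be the ideal of the zero section in the first case. In the second, let it be the ideal of a polynomial $f_A$ given by Proposition \ref{prop.hitchin}. If $\mathcal V$ is a finite sum of copies of $\pi^*\Oh_{X_A}(-a)$, then $\mathcal V/\mathcal I^k\mathcal V$ is the spectral sheaf of a Hitchin pair on $X_A$, supported on $Z$.

Shifting the generator $T$ in (\ref{eq.G}), we obtain an extension $M$ of $F\oplus H$ to $Y_{A'}$, where $[H]=0$ and $\pi_*H$ has Tor-amplitude in some interval $[0,n]$. Suppose $n\geq1$; we show how to lower $n$.

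For $a\gg0$, the reduction $\mathcal V_0$ of $\mathcal V$ has no higher Ext to the cohomology sheaves of $F\oplus H$. With enough copies, there is a map $u:\mathcal V_0[-n]\to H$ that is surjective on $\mathcal H^n(H)$. Since $\Ext^{n+1}(\mathcal V_0,F\oplus H)=0$, the map $(0,u)$ lifts to $\mathcal V_{A'}[-n]\to M$. For a bounded complex $K$ supported on $Z$, local cohomology gives
\[ \varinjlim_k\Ext^n(\mathcal V/\mathcal I^k\mathcal V,K)=\Ext^n(\mathcal V,K), \]
both on $Y_{A'}$ and on $Y$. So for large $k$ the lift factors through $(\mathcal V/\mathcal I^k\mathcal V)_{A'}[-n]$, by a map whose reduction has zero component in $F$. Its cone extends $F\oplus H'$, where $\pi_*H'$ has Tor-amplitude in $[0,n-1]$ and $[H']=[H]\pm[\mathcal V_0/\mathcal I^k\mathcal V_0]$.

We arrive at $n=0$. Then $H$ is the spectral sheaf of a Hitchin pair, and $[H]=[H_+]-[H_-]$ for two Hitchin pairs $H_\pm$ that extend to $X_A$. Take $H\oplus H_-$ for $(E',\theta')$ and $H_+$ for $(E'',\theta'')$.
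\end{proof}

\section{Sharpness of the theorem}\label{sec.sharp}

We finish by showing that the three strengthenings mentioned in the introduction fail. In both examples $\theta=0$. Taking direct images by $\pi$, it is enough to argue on $X$.

\begin{example}
A split extension alone is not enough. Let $X$ be a K3 surface, $M$ ample, and $E=M\oplus M^{-1}$. Choose a first order deformation along which $c_1(M)$ does not remain Hodge. The class $\ch(E)$ does, so $(E,0)$ extends stably. Suppose that $E$ itself extends over a split extension. Since $H^1(X,\cEnd E)=0$, the projector on $M$ lifts, and so $M$ extends too. This contradicts Theorem \ref{thm.main}.
\end{example}

The next example differentiates with respect to the transcendental parameters of a bundle, an idea taken from Green and Griffiths \cite{GG}.

\begin{proposition}\label{prop.sharp}
There are a polarised abelian scheme of relative dimension $3$ over $\C[[t]]$, and a vector bundle $E$ on its closed fibre $X$, such that $(E,0)$ extends stably over $\C[t]/(t^n)$ for every $n$. However, for every $G\in D^b(X)$, the complex $K=E\oplus G\oplus G[-1]$ has the following properties:
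\begin{enumerate}
\item it does not extend over $\C[t]/(t^2)$;
\item for some $n$, it does not extend over any split extension of $\C[t]/(t^n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be an elliptic curve over $\Qbar$ with origin $o$, and let $X=C^3$. Bases of $H^0(T_C)$ and $H^1(\Oh_C)$ over $\Qbar$ give vector fields $v_j$ and classes $\eta_j\in H^1(\Oh_X)$ on the three factors. Put $\kappa=\eta_2\otimes v_3+\eta_3\otimes v_2$. Up to a nonzero constant,
\[ \kappa\contr c_1\big(\Oh(m_1o)\boxtimes\Oh(m_2o)\boxtimes\Oh(m_3o)\big)=(m_3-m_2)\,\eta_2\wedge\eta_3. \]
So $\kappa$ preserves the product polarisation. Since polarised abelian varieties are unobstructed, $\kappa$ is tangent to a polarised family over $\Qbar[[t]]$, which we pull back to $\C[[t]]$.

Let $M$ be the line bundle with $(m_1,m_2,m_3)=(3,3,4)$, and let $M'$ be the kernel of $H^0(M)\otimes\Oh_X\to M$. Let $J$ be the pullback of $\Oh(q-o)$ from the first factor, where $q\in C(\C)\setminus C(\Qbar)$. Set
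\[ E=(M\otimes J)\oplus M'. \]
Then $\ch(E)$ is concentrated in degree zero, so $(E,0)$ extends stably to every order.

A derivation $\delta$ of $\C$ over $\Qbar$ gives the automorphism $a\mapsto a+\varepsilon\delta a$ of $\C[\varepsilon]/(\varepsilon^2)$. Applied to the constant deformation of a complex $K$, it gives a class $\delta(K)\in\Ext^1(K,K)$. This class is zero if $K$ is defined over $\Qbar$. We can choose $\delta$ to move $q$, and then $\delta(J)$ is a nonzero multiple of $\eta_1$. With $\at$ the Atiyah class, put
\[ u(K)=\tr\big(\delta(K)\circ(\kappa\contr\at K)\big)\in H^3(X,\Oh_X). \]
It is additive in direct sums and changes sign under shift. For $K=E\oplus G\oplus G[-1]$ we get $u(K)=u(M\otimes J)$, a nonzero multiple of $\eta_1\wedge\eta_2\wedge\eta_3$. Since $\kappa\contr\at K$ is the first order obstruction to extending $K$ \cite{HT}, this proves (1).

Suppose that (2) fails. The extensions of $K$ over Artinian $\C[[t]]$-algebras have a hull, which is a complete noetherian local $\C[[t]]$-algebra. Split extensions are injective, so $t$ is not nilpotent in the hull. Normalising a curve on which $t\neq0$, we obtain compatible extensions $K_n$ over $\C[s]/(s^n)$, with $t=s^e$ for some $e\geq1$.

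Let $X_e$ be the family over $\C[s]/(s^e)$, and let $\kappa_e$ be the pullback of the Kodaira--Spencer class of $\partial/\partial t$. Pulling back $K_{e+1}$ by $s\mapsto s+\varepsilon$ extends $K_e$ along the first order deformation $es^{e-1}\kappa_e$ of $X_e$. Thus $s^{e-1}(\kappa_e\contr\at K_e)=0$. As $X_e$ is defined over $\Qbar[s]/(s^e)$, the formula for $u$ gives an element $u(K_e)\in H^3(X_e,\Oh_{X_e})$, which is killed by $s^{e-1}$. This module is free over $\C[s]/(s^e)$, so $u(K_e)$ reduces to zero modulo $s$. This contradicts $u(K)\neq0$.
\end{proof}

\end{document}
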